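# POLYGON SPACES AND GRASSMANNIANS: A DIRECT PROOF

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the theorem of Hausmann and Knutson that identifies spaces of polygons in $\mathbf R^3$ with Kähler quotients of the Grassmannian of 2-planes, and bending flows with Gel'fand–Cetlin flows. The Kähler isometry is written down on tangent vectors and follows from the multiplication rule for Pauli matrices. The flows are integrated in a frame adapted to the diagonal. Reduction in stages is not used, and the Kapovich–Millson theorem on bending, an input to the original proof, becomes a consequence.

## 1. Introduction

Write $\widetilde{\mathcal P}^k$ for the space of closed $m$-gons of perimeter 2 in $\mathbf R^k$, taken up to translation, and $\mathcal P^k_+$, $\mathcal P^k$ for its quotients by $SO_k$ and $O_k$. Prescribing the side lengths $\alpha$ cuts out subspaces $\mathcal P^k_+(\alpha)$ and $\mathcal P^k(\alpha)$. For generic $\alpha$, the space $\mathcal P^3_+(\alpha)$ is Kähler, and bending a polygon along a diagonal is a Hamiltonian flow on it ([KM], [Kl]). Hausmann and Knutson [HK] showed that these structures come from the Grassmannian $\mathbf G_2(\mathbf C^m)$ and its diagonal torus $T=U_1^m$.

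We reprove their theorem, which consists of the following statements.

1. There is a homeomorphism $T\backslash \mathbf G_2(\mathbf C^m)\to\mathcal P^3_+$. It turns the moment map $\mu$ into the side lengths and complex conjugation into reflection. Planar polygons arise in the same way from the real Grassmannian (Theorem 3.5).

2. For generic $\alpha$, it restricts to a biholomorphism from the Kähler reduction $T\backslash\mu^{-1}(\alpha)$ onto $\mathcal P^3_+(\alpha)$, and the two metrics differ by a factor of 4 (Theorem 4.1).

3. The Gel'fand–Cetlin flows descend to the bending flows (Theorem 5.2). When these are everywhere defined, $\mathcal P^3_+(\alpha)$ is a toric manifold with an explicit polytope (Theorem 6.2).

The proofs known to us ([HK], [FM], [FH], [NU]) reach statement 2, or its symplectic part, through the Gel'fand–MacPherson correspondence [GM]. They reduce the space of $m\times2$ matrices by $T$ and by $U_2$, exchange the two reductions, and identify an intermediate quotient with a product of spheres. For statement 3, [HK] computes the eigenvalues of $2\times2$ Gram matrices, transfers them to larger blocks, and quotes the theorem of [KM] that diagonal lengths generate bending.

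Here each of these arguments is replaced by one formula. An edge is the matrix $2z^*z-|z|^2$, where $z$ is a row of an orthonormal 2-frame $Z$. A velocity $v$ of that edge lifts to the row $zv/2|z|^2$. This lift matches the metrics, and it turns the two linear conditions defining a tangent vector to polygon space into the single equation $Z^*X=0$. For the flows, we point the diagonal along the first axis. The Gel'fand–Cetlin block is then already diagonalized, and its flow multiplies part of the first column of $Z$ by a phase.

Beyond linear algebra and elementary manifold theory, we quote two results. One is the existence of reduced spaces, which is needed to state the theorem. The other is Delzant's theorem, used only for the toric conclusion.

Section 2 defines the structures to be compared. Section 3 constructs the map and the lift. Sections 4 and 5 treat the metrics and the flows, and Section 6 the toric cases. Section 7 collects some remarks.

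The map itself and the topological argument of Section 3 are those of [HK], written with Hermitian matrices as in [FM] and [NU]. The lift is the classical velocity formula of the Kustaanheimo–Stiefel transformation ([KS]; see [HL] for a spinor form). That an eigenvalue generates the flow of its spectral projection is known from [GS] and [FM]. Our contribution is to show that the lift and the adapted frame prove the correspondence directly.

## 2. The spaces and their Kähler structures

**(2.1)** Fix $m\ge3$. An element of $\widetilde{\mathcal P}^k$ is a sequence $\rho=(\rho_1,\dots,\rho_m)$ in $\mathbf R^k$ with $\sum\rho_j=0$ and $\sum|\rho_j|=2$. Put $\ell_j=|\rho_j|$. The polygon is *proper* if no edge vanishes, and *lined* if all its edges lie in one line. Proper polygons form a manifold. The group $SO_2$ acts freely on $\widetilde{\mathcal P}^2$. The groups $O_2$ and $SO_3$ act freely on the non-lined polygons of $\widetilde{\mathcal P}^2$ and $\widetilde{\mathcal P}^3$ respectively.

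Reflection in $\mathbf R^2\subset\mathbf R^3$ induces an involution of $\mathcal P^3_+$. A class is fixed exactly when some orientation-reversing isometry fixes every edge, that is, when the polygon is planar. Two polygons in $\mathbf R^2$ are $SO_3$-equivalent exactly when they are $O_2$-equivalent. Hence the fixed set is $\mathcal P^2$.

**(2.2)** *Reduction.* A Hermitian form $h$ is linear in its first variable, its symplectic form is $\omega=-\operatorname{Im}h$, and Hamiltonian fields are defined by $df=\omega(\xi_f,\cdot)$. We use the standard construction of [MW] and [HKLR, §3].

*Let a compact connected group $K$ act by holomorphic isometries on a Kähler manifold, with equivariant moment map $\nu$. Suppose that $K$ acts freely on $\nu^{-1}(0)$. Then $\nu^{-1}(0)/K$ is a Kähler manifold. Its tangent space at the class of $p$, with its complex structure and Hermitian form, is identified by projection with the horizontal space*
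$$\{v\mid d\nu_p(v)=d\nu_p(Jv)=0\}.$$
*The Hamiltonian flow of an invariant function descends to that of the induced function.*

**(2.3)** *The polygon side.* Following [KM], give the sphere $S^2_r\subset\mathbf R^3$ of radius $r$ the Kähler structure
$$Jv=\frac{x\times v}{r},\qquad \tilde h(u,v)=\frac{\langle u,v\rangle}{r}-i\,\frac{\langle x,u\times v\rangle}{r^2}\qquad(u,v\in T_xS^2_r).$$
Since $\tilde\omega(n\times x,v)=\langle n,v\rangle$, the sum $\sum\rho_j$ is a moment map for $SO_3$ acting on $\prod S^2_{\alpha_j}$.

Call $\alpha$ *generic* if all $\alpha_j>0$, $\sum\alpha_j=2$, and no lined polygon has side lengths $\alpha$. In that case (2.2) makes $\mathcal P^3_+(\alpha)$ a Kähler manifold of real dimension $2(m-3)$. Its horizontal space at $\rho$ is
$$H_\rho=\Big\{(v_j)\ \Big|\ v_j\perp\rho_j,\ \ \sum v_j=\sum Jv_j=0\Big\}.$$

**(2.4)** *The Grassmannian side.* Let $\mathbf V_2(\mathbf C^m)$ be the manifold of $m\times2$ matrices $Z$ with $Z^*Z=1$. Denote the rows of $Z$ by $z_j$ and its column span by $E\in\mathbf G_2(\mathbf C^m)$. The orthogonal projection onto $E$ is $P=ZZ^*$. A tangent vector at $E$ is represented by a unique velocity $X$ of $Z$ with $Z^*X=0$. The complex structure is multiplication by $i$, and
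$$h(X,Y)=\operatorname{tr}XY^*=\sum X_jY_j^*.$$
This is the normalization of [HK].

*For a Hermitian matrix $A$, the Hamiltonian flow of $\frac12\operatorname{tr}AP$ is $E\mapsto e^{-itA}E$.* Indeed, this flow has velocity $Y=-i(1-P)AZ$. Since $X^*P=0$,
$$\omega(Y,X)=\operatorname{Re}\operatorname{tr}AZX^*=\tfrac12\operatorname{tr}A(XZ^*+ZX^*),$$
and the last expression is the derivative of $\frac12\operatorname{tr}AP$ along $X$.

Taking $A$ diagonal shows that $\mu=(|z_1|^2,\dots,|z_m|^2)$ is a moment map for $T$, the factor $\frac12$ being absorbed in the pairing with the Lie algebra. The scalars $U_1\subset T$ act trivially, and $\mu-\alpha$ is a moment map for $T/U_1$. As $d\mu_j(X)=2\operatorname{Re}X_jz_j^*$, the horizontal space is
$$H_Z=\{X\mid X_jz_j^*=0\text{ for all }j,\ \ Z^*X=0\}.$$

## 3. Pauli matrices and the full polygon spaces

**(3.1)** Identify $(s,w)\in\mathbf R\oplus\mathbf C=\mathbf R^3$ with the traceless Hermitian matrix
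$$\begin{pmatrix}s&w\\ \bar w&-s\end{pmatrix},$$
and identify scalars with scalar matrices. On the standard basis one checks the Pauli rule
$$xy=\langle x,y\rangle-i\,x\times y.\tag{1}$$
In particular $x$ has eigenvalues $\pm|x|$. The real matrices form the plane $\mathbf R^2$, and complex conjugation is the reflection in that plane.

As usual, the maps $x\mapsto g^*xg$ with $g\in U_2$ are all the rotations of $\mathbf R^3$, and only scalar $g$ act trivially. Likewise $g\in O_2$ gives all the orthogonal maps of $\mathbf R^2$, and $g\in SO_2$ all its rotations, with only $\pm1$ acting trivially.

**(3.2)** For a row $z=(a,b)\in\mathbf C^2$, the Hopf map is
$$\phi(z)=2z^*z-|z|^2=\big(|a|^2-|b|^2,\ 2\bar ab\big).$$
It satisfies $|\phi(z)|=|z|^2$ and $\phi(zg)=g^*\phi(z)g$, and it commutes with conjugation. The equation $\phi(z)=x$ is therefore equivalent to
$$2z^*z=|x|+x.\tag{2}$$
The right side is positive semidefinite of rank at most 1. So (2) has a solution, unique up to a phase. For real $x$ it has a real solution, unique up to sign.

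**(3.3) Lemma.** *Let $z\neq0$, $x=\phi(z)$ and $r=|z|^2$. For $v\in\mathbf R^3$ put*
$$v^\sharp=\frac{zv}{2r}.$$

*a) $d\phi_z(v^\sharp)=v$. In particular $\phi$ is a submersion away from $0$.*

*b) The map $v\mapsto v^\sharp$ is a complex-linear isomorphism from $T_xS^2_r$ onto $z^\perp$, and $\tilde h(u,v)=4\,u^\sharp(v^\sharp)^*$ on $T_xS_r^2$.*

*c) For $v\in T_xS^2_r$, one has $4z^*v^\sharp=v-iJv$.*

*Proof.* By (2) and (1),
$$4r\,z^*v^\sharp=(r+x)v=\langle x,v\rangle+rv-i\,x\times v.\tag{3}$$
For $v\perp x$ this is c). The trace of (3) gives
$$zvz^*=\langle x,v\rangle.\tag{4}$$
Substituting (3) and (4) in $d\phi_z(X)=2(z^*X+X^*z)-2\operatorname{Re}Xz^*$ gives a).

Now let $u,v\perp x$. Then $v^\sharp\perp z$ by (4). By (1) and (4),
$$4r^2\,u^\sharp(v^\sharp)^*=z\,uv\,z^*=r\langle u,v\rangle-i\langle x,u\times v\rangle=r^2\,\tilde h(u,v).$$
Finally $zx=rz$, and $Jv=ixv/r$ by (1), so $(Jv)^\sharp=iv^\sharp$. A nonzero linear map between complex lines is an isomorphism, which completes b). ∎

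**(3.4)** For an $m\times2$ matrix $Z$, put $\Phi(Z)=(\phi(z_1),\dots,\phi(z_m))$. Then
$$\sum\phi(z_j)=2Z^*Z-\sum|z_j|^2 .$$
Thus $\Phi(Z)$ is closed and has perimeter 2 if and only if $Z^*Z=1$. Below, $\widetilde{\mathbf G}_2$ denotes the Grassmannian of oriented planes.

**(3.5) Theorem.** *In each line of the table, $\Phi$ induces a homeomorphism from the quotient of the source by the group onto the target. Over the stated locus, $\Phi$ is a smooth principal bundle for that group.*

| source | group | target | locus |
|---|---|---|---|
| $\mathbf V_2(\mathbf C^m)$ | $T$ | $\widetilde{\mathcal P}^3$ | proper |
| $\mathbf G_2(\mathbf C^m)$ | $T/U_1$ | $\mathcal P^3_+$ | proper, non-lined |
| $\mathbf V_2(\mathbf R^m)$ | $O_1^m$ | $\widetilde{\mathcal P}^2$ | proper |
| $\widetilde{\mathbf G}_2(\mathbf R^m)$ | $O_1^m/\pm1$ | $\mathcal P^2_+$ | proper |
| $\mathbf G_2(\mathbf R^m)$ | $O_1^m/\pm1$ | $\mathcal P^2$ | proper, non-lined |

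*Moreover $\ell\circ\Phi=\mu$, and $\Phi$ carries complex conjugation to reflection.*

*Proof.* By (3.2) and (3.4), $\Phi$ maps frames onto polygons, and its fibres are the orbits of $T$, or of $O_1^m$ in the real case. Passing from frames to planes divides by $Z\mapsto Zg$, with $g$ in $U_2$, $SO_2$ or $O_2$. By (3.1), this divides polygons by $SO_3$, $SO_2$ or $O_2$. In each line we get a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism. The last sentence of the theorem follows from (3.2).

Over the stated loci $\Phi$ is a submersion. In the complex case this follows from Lemma 3.3 a), because the frames are the full preimage of the polygons. In the real case it follows in the same way from $\phi(a,b)=(a+ib)^2$.

It remains to see that the actions are free there. For frames this holds because no row vanishes. If a diagonal matrix $t$ fixes a plane, then $tZ=Zg$, so $g$ fixes the polygon $\Phi(Z)$. By (2.1) and (3.1), $g$ is scalar. Then $t$ is scalar, again because no row vanishes. ∎

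**Remark.** In the fourth line, $\Phi$ is the map $[a_j+ib_j]\mapsto[(a_j+ib_j)^2]$ from a quadric in $\mathbf CP^{m-1}$ to the hyperplane $\mathcal P^2_+\simeq\mathbf CP^{m-2}$. It is thus a smooth branched covering.

## 4. Fixed side lengths – the Kähler isometry

**(4.1) Theorem.** *For generic $\alpha$, the map $\Phi$ induces a biholomorphism*
$$T\backslash\mu^{-1}(\alpha)\longrightarrow\mathcal P^3_+(\alpha)$$
*under which $\tilde h$ pulls back to $4h$. Reflection is antiholomorphic. Its fixed set is $\mathcal P^2(\alpha)$, the image of $\mu^{-1}(\alpha)\cap\mathbf G_2(\mathbf R^m)$.*

*Proof.* By Theorem 3.5, $T/U_1$ acts freely on $\mu^{-1}(\alpha)$ and the map is a smooth bijection. Let $\rho=\Phi(Z)$.

By Lemma 3.3 b), the assignment $(v_j)\mapsto X=(v_j^\sharp)$ is a complex-linear isomorphism
$$\prod T_{\rho_j}S^2_{\alpha_j}\longrightarrow\{X\mid X_jz_j^*=0\text{ for all }j\},$$
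under which $\tilde h=4h$. Summing Lemma 3.3 c) over the rows gives
$$4Z^*X=\sum v_j-i\sum Jv_j .$$
Both sums are Hermitian matrices, so $Z^*X$ vanishes if and only if both sums do. Hence $\sharp$ maps $H_\rho$ onto $H_Z$. By Lemma 3.3 a), its inverse is the differential of our map. This proves the first assertion.

A reflection reverses the sign of the cross product, and hence of $J$. The statement on its fixed set follows from (2.1) and Theorem 3.5. ∎

**Remark.** Genericity served only to exclude lined polygons. For arbitrary positive side lengths, the same proof applies to the non-lined part of $\mathcal P^3_+(\alpha)$.

## 5. The Gel'fand–Cetlin flows

**(5.1)** For $I\subset\{1,\dots,m\}$ put
$$\delta_I=\sum_{j\in I}\rho_j,\qquad d_I=|\delta_I|,\qquad \ell_I=\sum_{j\in I}\ell_j .$$
When $d_I>0$, *bending* for time $t$ rotates the edges indexed by $I$ through the angle $t$ about $\delta_I$, and leaves the other edges alone. Through $\Phi$, we regard $d_I$ and $\ell_I$ as functions on the Grassmannian.

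For $c\in\mathbf C^m$, let $c_I$ be obtained by setting the coordinates outside $I$ to zero. Similarly, let $P_I$ be the $I\times I$ block of $P$, padded with zeros. It has rank at most 2. Call its two largest eigenvalues $\lambda_I^+\ge\lambda_I^-$. For $I=\{1,\dots,i\}$ these are the Gel'fand–Cetlin functions of [GS], the remaining ones being identically zero.

**(5.2) Theorem.** *One has $\lambda_I^\pm=\frac12(\ell_I\pm d_I)$. Where $d_I>0$, these functions are smooth, and $\Phi$ carries the Hamiltonian flow of $\frac12\lambda_I^+$ to bending about $\delta_I$.*

*Consequently, for generic $\alpha$, the residual Gel'fand–Cetlin flows on $\mathcal P^3_+(\alpha)$ are the bending flows, and $d_I$ is the Hamiltonian of bending for $\tilde\omega$.*

*Proof.* Given a plane $E$, use (3.1) to choose a frame $Z=(a,b)$ for which $\delta_I=(d_I,0)\in\mathbf R\oplus\mathbf C$. Call such a frame *adapted*. By the coordinate formula for $\phi$,
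$$|a_I|^2-|b_I|^2=d_I,\qquad a_I^*b_I=0,\qquad |a_I|^2+|b_I|^2=\ell_I .$$
So $P_I=a_Ia_I^*+b_Ib_I^*$ is a spectral decomposition, with $\lambda_I^+=|a_I|^2$ and $\lambda_I^-=|b_I|^2$. This proves the formula for $\lambda^\pm_I$. Smoothness follows because $\ell_I$ and $d_I^2$ are polynomials in the real and imaginary parts of the entries of any frame.

Suppose $d_I>0$, and let $\Pi$ be the orthogonal projection onto $\mathbf Ca_I$. For every plane $E'$, with projection $P'$,
$$\operatorname{tr}\Pi P'=\operatorname{tr}\Pi P'_I\le\lambda_I^+(E'),$$
and equality holds at $E$. The two sides therefore have the same differential at $E$. By (2.4), the Hamiltonian vector of $\frac12\lambda^+_I$ at $E$ is the velocity of the curve $e^{-it\Pi}E$.

Since $\Pi a=a_I$ and $\Pi b=0$, the matrix $e^{-it\Pi}$ acts on the rows of $Z$ by
$$(a_j,b_j)\longmapsto(e^{-it}a_j,\ b_j)\qquad(j\in I),$$
and fixes the other rows. The new frame is again adapted and has the same $\Pi$. Hence $e^{-it\Pi}E$ is an integral curve. Along it, each edge $(s_j,w_j)$ with $j\in I$ becomes $(s_j,e^{it}w_j)$. This is bending about $\delta_I$.

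The functions $\lambda_I^\pm$ are $T$-invariant, so their flows descend by (2.2). On $\mu^{-1}(\alpha)$, the function $\frac12\lambda_I^\pm$ equals $\pm\frac14d_I$ plus a constant. Thus $\frac12\lambda_I^-$ generates the reverse bending. Since $\tilde\omega=4\omega$, the Hamiltonian of bending for $\tilde\omega$ is $d_I$. ∎

**(5.3) Remarks.** 1) If $I$ and $I'$ are nested or disjoint, bending about $\delta_I$ preserves $d_{I'}$. So $d_I$ and $d_{I'}$ Poisson commute. The flows are $2\pi$-periodic, so such a family of subsets defines a Hamiltonian torus action wherever its diagonals are nonzero.

2) The last assertion of Theorem 5.2 is due to [KM] and [Kl]; a short proof on the polygon side is in [Bo, §2]. The treatment of arbitrary triangulations on the Grassmannian is due to [NU].

## 6. Toric polygon spaces

This section derives the toric application by the gluing of triangles used in [KM] and [HK].

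**(6.1)** Let $m\ge4$, and triangulate an abstract $m$-gon by $m-3$ non-crossing diagonals. Label each diagonal by the set $I_k$ of edges on the side of it not containing the $m$-th edge. These sets are pairwise nested or disjoint. Put $d=(d_{I_1},\dots,d_{I_{m-3}})$. Let $\Delta_\alpha\subset\mathbf R^{m-3}$ be the polytope defined by the triangle inequalities of the $m-2$ triangles, the outer sides having lengths $\alpha_j$.

Delzant's theorem [De] states that a compact connected symplectic $2n$-manifold with an effective Hamiltonian action of an $n$-torus is determined, up to equivariant symplectomorphism, by the image of its moment map.

**(6.2) Theorem.** *For every $\alpha$, one has $d(\mathcal P^3_+(\alpha))=d(\mathcal P^2(\alpha))=\Delta_\alpha$. Suppose that $\alpha$ is generic, that $\mathcal P^3_+(\alpha)$ is nonempty, and that no $d_{I_k}$ vanishes on it. Then $\mathcal P^3_+(\alpha)$, with its bending action, is equivariantly symplectomorphic to the toric manifold with polytope $\Delta_\alpha$.*

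*Proof.* The triangle inequalities are necessary. They are also sufficient: the dual graph of the triangulation is a tree, so triangles with the given sides can be attached one at a time in the plane.

Now make the additional hypotheses. By (5.3), $d$ is a moment map for the bending torus. In $\mathbf R^3$, each attachment is unique up to a rotation about a nonzero diagonal, so the fibres of $d$ are the orbits of this torus. The compact space $\mathcal P^3_+(\alpha)$ maps with connected fibres onto a convex set, and is therefore connected.

Near a point where $d$ has its maximal rank $q$, the fibre has dimension $2(m-3)-q$. An orbit has dimension at most $m-3$, so $q=m-3$. Hence $\Delta_\alpha$ has an interior point. Above it no triangle is degenerate, and the $k$-th circle shifts the dihedral angle along the $k$-th diagonal without changing the others. The action is thus effective, and Delzant's theorem applies. ∎

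**(6.3)** *$m=5$.* If $\alpha_1\ne\alpha_2$ and $\alpha_4\neq\alpha_5$, the lengths $x=|\rho_1+\rho_2|$ and $y=|\rho_4+\rho_5|$ never vanish. The polytope is
$$|\alpha_1-\alpha_2|\le x\le\alpha_1+\alpha_2,\qquad|\alpha_4-\alpha_5|\le y\le\alpha_4+\alpha_5,\qquad|x-y|\le\alpha_3\le x+y .$$

**(6.4)** *$m=6$.* If $\alpha_{2k-1}\ne\alpha_{2k}$ for $k=1,2,3$, the lengths $x_k=|\rho_{2k-1}+\rho_{2k}|$ never vanish. The polytope is
$$|\alpha_{2k-1}-\alpha_{2k}|\le x_k\le\alpha_{2k-1}+\alpha_{2k},\qquad 2x_k\le x_1+x_2+x_3\qquad(k=1,2,3).$$

These are the polytopes by which [HK, §6] determines the pentagon and hexagon spaces.

## 7. Remarks and a question

**(7.1)** In the numbering of the July 1995 version of [HK], Theorem 3.5 above gives (3.6), (3.9) and (4.1). Theorem 4.1 gives (4.4) and (4.5), Theorem 5.2 gives (5.1) and (5.2), and Theorem 6.2 gives (5.4). In (3.9 a) of that version the target is printed as $\mathcal P^3$; the construction preceding it shows that $\mathcal P^3_+$ is meant.

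**(7.2)** The simplification lies in Sections 4 and 5. The complex structures, the metrics and the horizontal spaces are all compared by Lemma 3.3, with no intermediate Kähler quotient. The adapted frame yields the eigenvalues and their flows together, with no characteristic polynomial and no prior knowledge of the bending Hamiltonians.

**(7.3)** Lee and Lee [LL] relate polygons in $\mathbf R^5$ to quaternionic 2-frames by means of spin representations. Does the analogue of the lift $v^\sharp$ give an equally direct comparison of the Riemannian metrics in that setting?
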